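\documentclass[letterpaper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{algorith}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\allowdisplaybreaks

\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\EE}{\mathcal E}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\scal}[2]{\langle #1\mid #2\rangle}
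\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title[Sharp step-sizes for primal-dual partial inverse splitting]
{Sharp Step-Sizes for the Primal-Dual Partial Inverse Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47H05, 65K05, 65K15, 90C25}

\begin{document}

\begin{abstract}
We study the step-sizes of the primal-dual partial inverse algorithm of
Brice\~no-Arias, Deride, L\'opez-Rivera, and Silva. This method solves
composite monotone inclusions with two cocoercive terms, a vector subspace
constraint, and a priori information encoded by an $\alpha$-averaged operator.
For $\alpha\le 2/3$, which covers the identity, projections, and resolvents,
we prove that the known bound on the squared norm of the linear operator can
be multiplied by $4/3$, and that the resulting condition is necessary and
sufficient for weak convergence on all instances. In particular, we obtain the
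exact step-size region of the unrelaxed Condat--V\~u algorithm. The threshold
$2/3$ is optimal. For $\alpha$ close to $1$ we find a different necessary and
sufficient condition, which includes its critical case. In the remaining range
we determine the optimal constant up to a factor of $49/48$.

\bigskip
\noindent\textbf{Keywords.} {\it A priori information, Condat--V\~u algorithm,
Monotone operator theory, Partial inverse method, Primal-dual splitting,
Optimal step-sizes.}
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this paper, we ask for which step-sizes the primal-dual partial inverse
algorithm of \cite{BDLS} converges. The algorithm solves the inclusion in
Problem~\ref{prob} below, a typical instance of which is
\begin{equation}\label{e:opt}
\text{find}\quad x\in\Fix T\cap\operatorname*{argmin}_{x\in V}
\big(F(x)+(G\,\square\,\ell)(Lx)+H(x)\big).
\end{equation}
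Here $V$ is a closed vector subspace, $L$ is linear and bounded, $F$, $G$,
$H$, and $\ell$ are proper lower semicontinuous convex functions, $\nabla H$
is $\beta^{-1}$-Lipschitz, $\ell$ is $\delta$-strongly convex, and the
$\alpha$-averaged operator $T$ represents what is known in advance about the
solution. Such problems arise in sparse regression, stochastic programming,
and mean field games \cite{BDLS}.

The main theorem of \cite{BDLS} gives weak convergence when the primal and
dual step-sizes $\tau\in\left]0,2\beta\right[$ and
$\gamma\in\left]0,2\delta\right[$ satisfy
\begin{equation}\label{e:old}
\|L\|^2<\Gamma,\qquad\text{where}\quad
\Gamma:=\Big(\frac1\tau-\frac1{2\beta}\Big)\Big(\frac1\gamma-\frac1{2\delta}\Big).
\end{equation}
This condition is inherited from \cite{BL}, where $V$ is the whole space. If
in addition $T=\Id$, the method is that of Condat \cite{Condat} and V\~u
\cite{Vu}. The condition $\|L\|^2<\Gamma$ is still the one used for the
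Condat--V\~u method in the recent work \cite{DaiYan}.

In the case when \eqref{e:opt} reduces to minimizing $F+G\circ L$, one
recovers the Chambolle--Pock algorithm \cite{CP}, for which more is known. The
bound $\tau\gamma\|L\|^2<1$ can be replaced by $\tau\gamma\|L\|^2<4/3$, and
$4/3$ is optimal; see \cite{HMY,HMXY,LiYan22,MCJH} in finite dimensions and
\cite{BUG} in Hilbert spaces. Other extrapolation parameters are treated in
\cite{BUG,Upad}. Enlarged step-sizes in the presence of smooth terms are
obtained in \cite{LiYan17,LiYan22,DaiYan} for the PAPC and AFBA methods, which
are different iterations. For monotone inclusions, \cite{CYBC} enlarges the
step-sizes by modifying the algorithm. To our knowledge, the bound $\Gamma$
has not been enlarged for the Condat--V\~u iteration with a forward step, nor
for the methods in \cite{BL,BDLS}.

Our aim is to replace \eqref{e:old} by the optimal condition, for the
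unmodified algorithm and for arbitrary maximally monotone operators. We show
that the two inequalities
\begin{align}
\|LP_V\|^2&<\frac43\Big(\frac1\tau-\frac1{2\beta}\Big)
\Big(\frac1\gamma-\frac1{2\delta}\Big),\tag{I}\label{e:I}\\
\|LP_V\|^2&\le\Big(\frac1{\alpha\tau}-\frac1{2\beta}\Big)
\Big(\frac1\gamma-\frac1{2\delta}\Big)\tag{II}\label{e:II}
\end{align}
are both necessary for convergence on all instances. Which of them is decisive
depends on the number
\begin{equation}\label{e:sigma}
\sigma:=\frac{1-\alpha}{\alpha\,\big(1-\tau/(2\beta)\big)}.
\end{equation}
If $\sigma\ge1/2$, then \eqref{e:I} is also sufficient. This is the case
whenever $\alpha\le2/3$, and hence in all the applications of \cite{BDLS}. If
$\sigma<1/4$, then \eqref{e:II} is also sufficient. For $1/4\le\sigma<1/2$ we
do not find the exact condition, but our sufficient and necessary bounds differ
by a factor of at most $49/48$. In every case the sufficient condition is
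strictly weaker than \eqref{e:old}.

The proof starts from the partial inverse reformulation of \cite{BDLS}. We
then compare each iterate with its predecessor, as well as with a solution.
This device is classical for the alternating direction method of multipliers,
and it underlies the $4/3$ results in \cite{HMY,LiYan22,MCJH,BUG}. Our weights
were suggested by frequency-domain considerations in the spirit of
\cite{ZF,LRP}, but the proof uses only an algebraic identity.

Section~\ref{sec:notation} collects notation and a basic estimate.
Section~\ref{sec:main} recalls the problem and the algorithm and proves the
convergence theorem. Section~\ref{sec:sharp} constructs the instances that
show optimality and returns to the applications of \cite{BDLS}.
Section~\ref{sec:conclusions} states what remains open.

\section{Notation and Background}\label{sec:notation}

We follow the terminology of \cite{BC}. The spaces $\HH$ and $\GG$ are real
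Hilbert spaces. For a closed vector subspace $V$, we write $P_V$ for the
orthogonal projection and $N_V$ for the normal cone, so that $N_Vx=V^\perp$ if
$x\in V$ and $N_Vx=\varnothing$ otherwise. The resolvent of
$A\colon\HH\rightrightarrows\HH$ is $J_A=(\Id+A)^{-1}$. Spingarn's partial
inverse $A_V$ \cite{Spingarn} is defined by
\begin{equation}\label{e:pinv}
u\in A_Vx\quad\Leftrightarrow\quad
P_Vu+P_{V^\perp}x\in A(P_Vx+P_{V^\perp}u),
\end{equation}
and it is maximally monotone when $A$ is \cite[Proposition~20.44]{BC}. Given
$\alpha\in\left]0,1\right[$, an operator $T$ is $\alpha$-averaged if
$T=(1-\alpha)\Id+\alpha N$ with $N$ nonexpansive. Equivalently, for all $x$
and $y$,
\begin{equation}\label{e:av}
\|Tx-Ty\|^2+\rho\|(x-Tx)-(y-Ty)\|^2\le\|x-y\|^2,
\qquad\text{where}\quad\rho:=\frac{1-\alpha}{\alpha}.
\end{equation}
An operator $C$ is $\beta$-cocoercive if
$\scal{x-y}{Cx-Cy}\ge\beta\|Cx-Cy\|^2$ for all $x$ and $y$. For
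$\beta=+\infty$ this means that $C$ is constant, and we set $1/\beta=0$. An
operator $D$ is maximally monotone and $\delta$-strongly monotone if and only
if $D^{-1}$ is everywhere defined and $\delta$-cocoercive; for
$\delta=+\infty$ we take this as the definition.

We use three standard facts. The graph of a maximally monotone operator is
sequentially closed in the weak$\times$strong topology
\cite[Proposition~20.38]{BC}. If $M$ is nonexpansive, $p^k\rightharpoonup p$,
and $p^k-Mp^k\to0$, then $p\in\Fix M$ \cite[Corollary~4.28]{BC}. Finally, a
sequence converges weakly to a point of a nonempty set $\mathcal S$ if its
distance to each point of $\mathcal S$ converges and all its weak sequential
cluster points lie in $\mathcal S$ \cite[Lemma~2.47]{BC}.

The next lemma is the usual forward-backward estimate.

\begin{lemma}\label{l:fb}
Let $A$ be monotone, let $a\ge0$, and let $C$ be $1/(2a)$-cocoercive. Suppose
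that $z-p+t-Cz\in Ap$ and $z'-p'+t'-Cz'\in Ap'$. Then
\[
\|p-p'\|^2-\|z-z'\|^2+(1-a)\|(p-z)-(p'-z')\|^2\le2\scal{p-p'}{t-t'}.
\]
\end{lemma}

\begin{proof}
Set $P=p-p'$, $Z=z-z'$, and $Y=Cz-Cz'$. Monotonicity gives
\[
\|P\|^2-\|Z\|^2+\|P-Z\|^2=2\scal{P}{P-Z}\le2\scal{P}{t-t'}-2\scal{P}{Y}.
\]
If $a=0$, then $Y=0$. If $a>0$, then
$-2\scal{P}{Y}\le-2\scal{P-Z}{Y}-\|Y\|^2/a\le a\|P-Z\|^2$.
\end{proof}

\section{Problem and main result}\label{sec:main}

We work under the hypotheses of \cite[Problem~3.1]{BDLS}.

\begin{problem}\label{prob}
Let $V\subset\HH$ and $W\subset\GG$ be closed vector subspaces, and let
$L\colon\HH\to\GG$ be linear and bounded with $\ran L\subset W$. Let
$\alpha\in\left]0,1\right[$ and $\beta,\delta\in\left]0,+\infty\right]$.
Suppose that $T\colon\HH\to\HH$ is $\alpha$-averaged, that
$C\colon\HH\to\HH$ is $\beta$-cocoercive, that
$A\colon\HH\rightrightarrows\HH$ and $B,D\colon\GG\rightrightarrows\GG$ are
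maximally monotone, and that $D$ is $\delta$-strongly monotone. The task is to
\begin{equation}\label{e:incl}
\text{find}\quad(x,u)\in(V\cap\Fix T)\times W\quad\text{such that}\quad
\begin{cases}
0\in Ax+Cx+L^*u+N_Vx\\
0\in B^{-1}u+D^{-1}u-Lx.
\end{cases}
\end{equation}
At least one solution is assumed to exist.
\end{problem}

Under the usual qualification conditions, \eqref{e:opt} corresponds to
$A=\partial F$, $B=\partial G$, $C=\nabla H$, and $D=\partial\ell$. Note that
the partial inverse of a subdifferential need not be a subdifferential. Thus
general monotone operators enter the analysis even for \eqref{e:opt}.

\subsection{Algorithm and convergence}

The following method is \cite[Algorithm~3.2]{BDLS}.

\begin{algorith}\label{algo}
Let $\tau,\gamma>0$, $x^0\in V$, $\overline x^0=x^0$, $y^0\in V^\perp$, and
$u^0\in\GG$. Iterate
\begin{equation}\label{e:algo}
(\forall k\in\NN)\quad
\left\lfloor
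\begin{aligned}
\eta^{k+1}&=J_{\gamma B^{-1}}\big(u^k+\gamma(L\overline x^k-D^{-1}u^k)\big)\\
u^{k+1}&=P_W\eta^{k+1}\\
w^{k+1}&=J_{\tau A}\big(x^k+\tau y^k-\tau P_V(L^*u^{k+1}+Cx^k)\big)\\
r^{k+1}&=P_Vw^{k+1}\\
x^{k+1}&=P_VTr^{k+1}\\
y^{k+1}&=y^k+(r^{k+1}-w^{k+1})/\tau\\
\overline x^{k+1}&=x^{k+1}+r^{k+1}-x^k.
\end{aligned}
\right.
\end{equation}
\end{algorith}

Our step-size condition involves the continuous nondecreasing function
$\varphi\colon\left]0,+\infty\right[\to\left]1,4/3\right]$ given by
\begin{equation}\label{e:phi}
\varphi(\sigma)=
\begin{cases}
1+\sigma,&\text{if }\sigma<1/4;\\[1mm]
\dfrac{16\sigma(1+\sigma)}{(1+4\sigma)^2},&\text{if }1/4\le\sigma\le1/2;\\[3mm]
4/3,&\text{if }\sigma>1/2.
\end{cases}
\end{equation}
Observe that $(1+\sigma)\Gamma$ is the right-hand side of \eqref{e:II}.

\begin{theorem}\label{t:main}
Consider Problem~\ref{prob}, let $\tau\in\left]0,2\beta\right[$ and
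$\gamma\in\left]0,2\delta\right[$, and define $\Gamma$ and $\sigma$ by
\eqref{e:old} and \eqref{e:sigma}. Suppose that
\begin{equation}\label{e:cond}
\|LP_V\|^2<\varphi(\sigma)\,\Gamma,
\end{equation}
or that $\sigma<1/4$ and $\|LP_V\|^2=\varphi(\sigma)\,\Gamma$. Then the
sequence $\big((x^k,u^k)\big)_{k\in\NN}$ of Algorithm~\ref{algo} converges
weakly to a solution to Problem~\ref{prob}.
\end{theorem}

\begin{proof}
The proof has five parts. The first is the reformulation of \cite{BDLS}, in
rescaled variables. The next two construct a Lyapunov function, and the last
two deduce convergence from it.

\medskip\noindent
\textit{1. Reformulation.} Set $a=\tau/(2\beta)$ and $b=\gamma/(2\delta)$,
which lie in $\left[0,1\right[$, and define
\begin{equation}\label{e:tildes}
\begin{aligned}
\wt A&=(\tau A)_V,&
\wt B&=\sqrt{\tau\gamma}\,B^{-1}\big(\sqrt{\gamma/\tau}\;\cdot\big),&
K&=\sqrt{\tau\gamma}\,LP_V,\\
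\wt C&=\tau P_VCP_V,&
\wt E&=\sqrt{\tau\gamma}\,D^{-1}\big(\sqrt{\gamma/\tau}\;\cdot\big),&
M&=P_VTP_V+P_{V^\perp}.
\end{aligned}
\end{equation}
Then $\wt A$ and $\wt B$ are maximally monotone, $\wt C$ is
$1/(2a)$-cocoercive, $\wt E$ is $1/(2b)$-cocoercive, and $\ran K\subset W$.
Moreover, $M$ is $\alpha$-averaged. Indeed, if $T=(1-\alpha)\Id+\alpha N$,
then $M=(1-\alpha)\Id+\alpha(P_VNP_V+P_{V^\perp})$, and the operator in the
last parentheses is nonexpansive by Pythagoras' theorem. With
$c:=\varphi(\sigma)$, the hypothesis reads
\begin{equation}\label{e:K}
\|K\|^2\le c(1-a)(1-b),\quad\text{with strict inequality if }\sigma\ge1/4.
\end{equation}

Let $\mathcal S$ be the set of pairs $(\wh z,\wh v)\in\Fix M\times W$ such that
\begin{equation}\label{e:S}
-K^*\wh v-\wt C\wh z\in\wt A\wh z\quad\text{and}\quad
K\wh z-\wt E\wh v\in\wt B\wh v.
\end{equation}
Write $\wh x=P_V\wh z$ and $\wh u=\sqrt{\gamma/\tau}\,\wh v$. By
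\eqref{e:pinv}, the inclusions \eqref{e:S} are equivalent to
\[
P_{V^\perp}\wh z-\tau P_V(L^*\wh u+C\wh x)\in\tau A\wh x
\quad\text{and}\quad L\wh x\in B^{-1}\wh u+D^{-1}\wh u.
\]
Also, $\wh z\in\Fix M$ if and only if $\wh x=P_VT\wh x$, and this holds if and
only if $\wh x\in\Fix T$. To see the nontrivial implication, take
$x^*\in V\cap\Fix T$ and note that $\wh x=P_VT\wh x$ and \eqref{e:av} give
\[
\|\wh x-x^*\|^2\le\|T\wh x-x^*\|^2\le\|\wh x-x^*\|^2-\rho\|\wh x-T\wh x\|^2.
\]
Hence $(\wh x,\wh u)$ solves \eqref{e:incl} whenever
$(\wh z,\wh v)\in\mathcal S$. Conversely, let $(x,u)$ solve \eqref{e:incl} and
take $t\in Ax$ with $t+Cx+L^*u\in V^\perp$. Then
$(x+\tau P_{V^\perp}t,\sqrt{\tau/\gamma}\,u)\in\mathcal S$, so
$\mathcal S\ne\varnothing$.

Now put
\[
z^k=x^k+\tau y^k,\qquad p^k=r^k+\tau y^k,\qquad
v^k=\sqrt{\tau/\gamma}\,u^k,\qquad\zeta^k=\sqrt{\tau/\gamma}\,\eta^k.
\]
We have $x^k,r^k\in V$ and $y^k\in V^\perp$. The vector
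$t^k=z^k-K^*v^{k+1}-\wt Cz^k-w^{k+1}$ belongs to $\tau Aw^{k+1}$, and it
satisfies $P_Vw^{k+1}+P_{V^\perp}t^k=p^{k+1}$. Therefore \eqref{e:pinv} and
\eqref{e:algo} yield, for every $k\ge1$,
\begin{equation}\label{e:red}
\begin{cases}
z^k=Mp^k,\qquad v^k=P_W\zeta^k,\\
v^k-\zeta^{k+1}+K(z^k+p^k-z^{k-1})-\wt Ev^k\in\wt B\zeta^{k+1},\\
z^k-p^{k+1}-K^*v^{k+1}-\wt Cz^k\in\wt Ap^{k+1}.
\end{cases}
\end{equation}

\medskip\noindent
\textit{2. Weights and an identity.} Set $\varsigma=\min\{\sigma,1/2\}$, so
that $c=\varphi(\varsigma)$ and $\rho\ge(1-a)\varsigma$. Define
\[
\mu=\frac{\varsigma}{1+\varsigma}\ \text{ if }\varsigma<\frac14,
\qquad\quad
\mu=\frac{8\varsigma-1}{4(1+\varsigma)}\ \text{ if }\varsigma\ge\frac14,
\]
and
\[
\chi=\frac{1+4\mu-c(1+\mu)^2}{4},\quad
\lambda=\frac{1+c(1+\mu)}{2},\quad
\omega=\mu-\frac{c\mu(1+\mu)}{2},\quad
\nu=a\mu+(1-a)\omega.
\]
Then $\mu\in\left]0,1/2\right]$, and we claim that
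\begin{equation}\label{e:weights}
c(1-\mu)^2+\frac{c\mu^2}{\varsigma}=1,\qquad\lambda\ge c,\qquad\nu\ge0,
\qquad\chi\ge0,\qquad\chi>0\ \text{ if }\sigma<\frac14.
\end{equation}
If $\varsigma<1/4$, then $c(1-\mu)=1$, $c\mu=\varsigma$, and $\mu<1/5$. This
gives the first equality, $\lambda=c$, and $4\chi=c\mu(1-5\mu)>0$. If
$\varsigma\ge1/4$, then
\[
1-\mu=\frac{5-4\varsigma}{4(1+\varsigma)}\quad\text{and}\quad
c(1+\mu)^2=\frac{9\varsigma}{1+\varsigma}=1+4\mu.
\]
Thus $\chi=0$, and the first equality amounts to
$\varsigma(5-4\varsigma)^2+(8\varsigma-1)^2=(1+\varsigma)(1+4\varsigma)^2$.
In addition,
$2(\lambda-c)=1-c(1-\mu)=(4\varsigma-1)(8\varsigma-1)/(1+4\varsigma)^2\ge0$.
In both cases $c(1+\mu)\le(1+4\mu)/(1+\mu)\le2$, so that $\omega\ge0$ and
$\nu\ge0$.

These weights are chosen so that, for all $d,d_+,e\in\HH$,
\begin{multline}\label{e:identity}
\|d_+\|^2+\varsigma\|e\|^2+2(\mu-\omega)\scal{d_+-e}{d_+-d}
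+\omega\|d_+-d\|^2-c\|\mu(d_+-e)-d\|^2\\
=\lambda\big(\|d_+\|^2-\|d\|^2\big)+\chi\|d_+-d\|^2
+\frac{c}{4\varsigma}\big\|\mu(d_++d)-2\varsigma(1-\mu)e\big\|^2.
\end{multline}
Indeed, by the first equality in \eqref{e:weights}, both sides expand to
\begin{multline*}
(\varsigma-c\mu^2)\|e\|^2-c\mu(1-\mu)\scal{e}{d_++d}+2\mu(c-1)\scal{d_+}{d}\\
+\Big(1+\mu+\frac{c\mu(1-\mu)}2\Big)\|d_+\|^2
+\Big(\mu-c-\frac{c\mu(1+\mu)}2\Big)\|d\|^2.
\end{multline*}

\medskip\noindent
\textit{3. A Lyapunov function.} Fix $(\wh z,\wh v)\in\mathcal S$. For
$k\ge2$, set
\[
d^k=p^k-z^{k-1},\quad e^k=p^k-z^k,\quad f^k=p^k-p^{k-1},\quad
h^k=d^{k+1}-d^k,\quad s^k=v^k-v^{k-1}.
\]
Note that $f^{k+1}=d^{k+1}-e^k$ and $z^k-z^{k-1}=f^{k+1}-h^k$. We first
compare \eqref{e:red} with \eqref{e:S}. Lemma~\ref{l:fb} for $(\wt A,\wt C)$,
inequality \eqref{e:av} for $M$, and Lemma~\ref{l:fb} for $(\wt B,\wt E)$
give, respectively,
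\begin{gather*}
\|p^{k+1}-\wh z\|^2-\|z^k-\wh z\|^2+(1-a)\|d^{k+1}\|^2
+2\scal{v^{k+1}-\wh v}{K(p^{k+1}-\wh z)}\le0,\\
\|z^k-\wh z\|^2-\|p^k-\wh z\|^2+\rho\|e^k\|^2\le0,\\
\|\zeta^{k+1}-\wh v\|^2-\|v^k-\wh v\|^2+(1-b)\|\zeta^{k+1}-v^k\|^2
-2\scal{\zeta^{k+1}-\wh v}{K(z^k+d^k-\wh z)}\le0.
\end{gather*}
Since $\wh v$, $v^k$, and $\ran K$ lie in $W$, the third inequality remains
true if we replace $\zeta^{k+1}$ by its projection $v^{k+1}$ and add
$\|\zeta^{k+1}-v^{k+1}\|^2$ to the left-hand side. We then add the three
inequalities. The scalar products combine into
\[
2\scal{v^{k+1}-\wh v}{K(d^{k+1}-d^k)}
=2\scal{v^{k+1}-\wh v}{Kd^{k+1}}-2\scal{v^k-\wh v}{Kd^k}-2\scal{s^{k+1}}{Kd^k}.
\]
With $\Delta_k=\|p^k-\wh z\|^2+\|v^k-\wh v\|^2+2\scal{v^k-\wh v}{Kd^k}$, we
obtain
\begin{multline}\label{e:sum1}
\Delta_{k+1}-\Delta_k+(1-a)\big(\|d^{k+1}\|^2+\varsigma\|e^k\|^2\big)\\
+(1-b)\|s^{k+1}\|^2-2\scal{s^{k+1}}{Kd^k}+\|\zeta^{k+1}-v^{k+1}\|^2\le0.
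\end{multline}

Next we compare two consecutive primal steps. Lemma~\ref{l:fb} for
$(\wt A,\wt C)$ and the nonexpansiveness of $M$ give
\begin{gather*}
\|f^{k+1}\|^2-\|f^{k+1}-h^k\|^2+(1-a)\|h^k\|^2+2\scal{s^{k+1}}{Kf^{k+1}}\le0,\\
\|f^{k+1}-h^k\|^2-\|f^k\|^2\le0.
\end{gather*}
Multiply these inequalities by $\mu$ and $\nu$, respectively, and add them.
Since $\mu-\nu=(1-a)(\mu-\omega)$, the result is
\begin{multline}\label{e:sum2}
\nu\big(\|f^{k+1}\|^2-\|f^k\|^2\big)
+(1-a)\big(2(\mu-\omega)\scal{f^{k+1}}{h^k}+\omega\|h^k\|^2\big)\\
+2\mu\scal{s^{k+1}}{Kf^{k+1}}\le0.
\end{multline}
Define
\begin{gather*}
g^k=\mu(d^{k+1}-e^k)-d^k,\qquad
q^k=\mu(d^{k+1}+d^k)-2\varsigma(1-\mu)e^k,\\
\varepsilon_k=c(1-a)(1-b)\|g^k\|^2-\|Kg^k\|^2,\qquad
\EE_k=\Delta_k+\nu\|f^k\|^2+(1-a)\lambda\|d^k\|^2.
\end{gather*}
By \eqref{e:K}, $\varepsilon_k\ge0$. In the sum of \eqref{e:sum1} and
\eqref{e:sum2}, the terms containing $s^{k+1}$ are
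\[
(1-b)\|s^{k+1}\|^2+2\scal{s^{k+1}}{Kg^k}
=\frac{\|(1-b)s^{k+1}+Kg^k\|^2+\varepsilon_k}{1-b}-(1-a)c\|g^k\|^2.
\]
Applying \eqref{e:identity} with $(d,d_+,e)=(d^k,d^{k+1},e^k)$, we arrive at
\begin{multline}\label{e:descent}
\EE_{k+1}+(1-a)\Big(\chi\|h^k\|^2+\frac{c}{4\varsigma}\|q^k\|^2\Big)\\
+\frac{\|(1-b)s^{k+1}+Kg^k\|^2+\varepsilon_k}{1-b}
+\|\zeta^{k+1}-v^{k+1}\|^2\le\EE_k.
\end{multline}
Moreover, $\|K\|^2\le(1-a)\lambda$ by \eqref{e:K} and \eqref{e:weights}, so
\begin{equation}\label{e:lower}
\EE_k\ge\|p^k-\wh z\|^2+\|v^k-\wh v+Kd^k\|^2.
\end{equation}

\medskip\noindent
\textit{4. The residuals vanish.} By \eqref{e:descent} and \eqref{e:lower},
the sequence $(\EE_k)$ converges and $(p^k)$ is bounded. Hence $(z^k)=(Mp^k)$
and $(d^k)$ are bounded, and then so is $(v^k)$ by \eqref{e:lower}. Summing
\eqref{e:descent} also yields
\begin{equation}\label{e:limits}
\chi h^k\to0,\quad q^k\to0,\quad(1-b)s^{k+1}+Kg^k\to0,\quad
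\varepsilon_k\to0,\quad\zeta^k-v^k\to0.
\end{equation}

We claim that $g^k\to0$. If the inequality in \eqref{e:K} is strict, this
follows from $\varepsilon_k\to0$. Otherwise $\sigma<1/4$, so $\chi>0$ and
$h^k\to0$. Then $q^k\to0$ implies $e^{k+1}-e^k\to0$. Consequently
$g^{k+1}-g^k\to0$ and, by \eqref{e:limits}, $s^{k+1}-s^k\to0$. For each fixed
$n\ge1$ we thus have $v^{k+n}-v^k-ns^{k+1}\to0$ as $k\to\infty$, whence
\[
\limsup_k\|s^k\|\le\frac2n\sup_k\|v^k\|.
\]
Since $n$ is arbitrary, $s^k\to0$. By \eqref{e:limits}, $Kg^k\to0$, and
$\varepsilon_k\to0$ now gives $g^k\to0$. This proves the claim.

Eliminating $e^k$ between $q^k$ and $g^k$, we get
\[
\big(\mu^2+2\varsigma(1-\mu)\big)d^k+\big(\mu^2-2\varsigma\mu(1-\mu)\big)d^{k+1}
=\mu q^k-2\varsigma(1-\mu)g^k\to0.
\]
Because $0<\mu<1$, the coefficient of $d^k$ exceeds the absolute value of the
coefficient of $d^{k+1}$. As $(d^k)$ is bounded, taking upper limits of norms
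shows that $d^k\to0$. Together with $g^k\to0$ and \eqref{e:limits}, this gives
\begin{equation}\label{e:res}
d^k\to0,\qquad e^k\to0,\qquad f^k\to0,\qquad s^k\to0,\qquad
\zeta^{k+1}-v^k\to0.
\end{equation}

\medskip\noindent
\textit{5. Weak convergence.} By \eqref{e:res} and the convergence of
$(\EE_k)$, the sequence $\big(\|p^k-\wh z\|^2+\|v^k-\wh v\|^2\big)$ converges
for every $(\wh z,\wh v)\in\mathcal S$. The operator
\[
\mathcal A\colon(z,v)\mapsto
(\wt Az+\wt Cz+K^*v)\times(\wt Bv+\wt Ev-Kz)
\]
is maximally monotone, being the sum of a maximally monotone operator and an
everywhere defined Lipschitz monotone operator \cite[Corollary~25.5]{BC}.
Since $K^*\zeta^{k+1}=K^*v^{k+1}$, it follows from \eqref{e:red} that
$\mathcal A(p^{k+1},\zeta^{k+1})$ contains
\[
\big(-d^{k+1}+\wt Cp^{k+1}-\wt Cz^k,\;
v^k-\zeta^{k+1}-Kh^k+\wt E\zeta^{k+1}-\wt Ev^k\big),
\]
which tends to $0$ by \eqref{e:res}. As $\zeta^k-v^k\to0$, every weak
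sequential cluster point of $\big((p^k,v^k)\big)$ is a zero of $\mathcal A$.
It also lies in $\Fix M\times W$, because $p^k-Mp^k=e^k\to0$ and $v^k\in W$.
Hence it belongs to $\mathcal S$. We conclude that
$(p^k,v^k)\rightharpoonup(\wh z,\wh v)$ for some
$(\wh z,\wh v)\in\mathcal S$. Therefore
$x^k=P_V(p^k-e^k)\rightharpoonup P_V\wh z$ and
$u^k\rightharpoonup\sqrt{\gamma/\tau}\,\wh v$. By part~1, this limit solves
Problem~\ref{prob}.
\end{proof}

\begin{remark}\label{r:cases}\leavevmode
\begin{enumerate}
\item Since $\varphi>1$ and $\|LP_V\|\le\|L\|$, Theorem~\ref{t:main} contains
\cite[Theorem~3.3]{BDLS}, as well as the critical case $\|L\|^2=\Gamma$.

\item If $\alpha\le2/3$, then $\sigma\ge\rho\ge1/2$ and \eqref{e:cond} is
\eqref{e:I}. This covers the case when $T$ is the identity, a projection onto
a closed convex set, a resolvent, or a composition of two such operators.

\item If $T$ is merely nonexpansive, then $(\Id+2T)/3$ is $2/3$-averaged and
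has the same fixed points. After this substitution, every instance of
Problem~\ref{prob} can be solved under \eqref{e:I}.

\item\label{r:CV} The proof does not use $\overline x^0=x^0$. Taking $V=\HH$,
$W=\GG$, and $T=\Id$, we deduce that the unrelaxed iteration of
\cite{Condat,Vu},
\begin{equation}\label{e:CV}
\left\lfloor
\begin{aligned}
x^{k+1}&=J_{\tau A}\big(x^k-\tau(L^*u^k+Cx^k)\big)\\
u^{k+1}&=J_{\gamma B^{-1}}\big(u^k+\gamma(L(2x^{k+1}-x^k)-D^{-1}u^k)\big),
\end{aligned}
\right.
\end{equation}
converges weakly from every starting point when $\tau<2\beta$,
$\gamma<2\delta$, and $\|L\|^2<4\Gamma/3$. For $D^{-1}=0$ the condition is
\[
\frac34\,\tau\gamma\|L\|^2+\frac{\tau}{2\beta}<1.
\]
If moreover $C=0$ and $A$ and $B$ are subdifferentials, we recover the known
$4/3$ bound for the Chambolle--Pock algorithm.
\end{enumerate}
\end{remark}

\section{Optimality of the Step-Sizes and Applications}\label{sec:sharp}

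In this section, we show that Theorem~\ref{t:main} cannot be improved when
$\sigma\ge1/2$ or $\sigma<1/4$, and we bound the possible improvement in the
remaining range. Fix $\alpha$, $\beta$, $\delta$, and $\Lambda>0$. We call
$(\tau,\gamma)$ \emph{admissible} if Algorithm~\ref{algo} converges weakly to
a solution, from every initialization, for every instance of
Problem~\ref{prob} with these constants and with $\|LP_V\|\le\Lambda$.

\begin{theorem}\label{t:sharp}
If $(\tau,\gamma)$ is admissible, then $\tau<2\beta$, $\gamma<2\delta$, and
the following hold.
\begin{enumerate}
\item\label{t:s1} $\Lambda^2<4\Gamma/3$.
\item\label{t:s2} $\Lambda^2\le(1+\sigma)\Gamma$.
\item\label{t:s3} If $2\sigma(1+\tau/\beta)<1$, then $\Lambda^2\le c_0\Gamma$
for some $c_0<4/3$ that depends only on $\alpha$ and $\tau/\beta$.
\end{enumerate}
\end{theorem}

\subsection{Nonconvergent instances}

All our instances are linear and finite-dimensional, with $V=\HH$ and
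$W=\GG$, and $(0,0)$ is a solution. Set $a=\tau/(2\beta)$,
$b=\gamma/(2\delta)$, and $\kappa=\tau\gamma\Lambda^2$. When $V=\HH$, the
change of data \eqref{e:tildes} is invertible. It therefore suffices to
specify monotone linear operators $\wt A$ and $\wt B$, a $1/(2a)$-cocoercive
$\wt C$, a $1/(2b)$-cocoercive $\wt E$, an $\alpha$-averaged $M$, and $K$ with
$\|K\|^2\le\kappa$. The algorithm then reads
\begin{equation}\label{e:lin}
\overline z^0=z^0,\qquad
\left\lfloor
\begin{aligned}
v^{k+1}&=J_{\wt B}(v^k+K\overline z^k-\wt Ev^k)\\
p^{k+1}&=J_{\wt A}(z^k-K^*v^{k+1}-\wt Cz^k)\\
z^{k+1}&=Mp^{k+1}\\
\overline z^{k+1}&=z^{k+1}+p^{k+1}-z^k.
\end{aligned}
\right.
\end{equation}
The next lemma produces orbits that rotate at constant speed. We regard
$\CC^n$ as a real Hilbert space, with the real part of the Hermitian product.

\begin{lemma}\label{l:rot}
Suppose that $a<1$ and $b<1$. Let $R\ge0$, let $\xi\in\CC\setminus\RR$ satisfy
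$|\xi|=1$, and let $m\in\CC$ satisfy $|m|^2+\rho|1-m|^2\le1$. Set
\[
Z=\xi(1+m-\xi m),\qquad
P=R^2+1-(1-a)\re\big(\xi(R^2+m)\big)-a\sqrt{(R^2+1)(R^2+|m|^2)}.
\]
If
\begin{equation}\label{e:rot}
\kappa\,(|Z|-\re Z)>2(1-b)(1-\re\xi)\,P,
\end{equation}
then $(\tau,\gamma)$ is not admissible.
\end{lemma}

\begin{proof}
Take $\HH=\CC^2$, $\GG=\CC$, $K(x_1,x_2)=\sqrt\kappa\,x_2$, and
$M=\operatorname{diag}(1,m)$. By \eqref{e:av}, $M$ is $\alpha$-averaged. Set
\[
p=(R,1),\qquad z=Mp=(R,m),\qquad\overline z=z+p-\xi z,\qquad
v=\frac{\sqrt\kappa\,(Z-|Z|)}{2(1-b)(1-\re\xi)}.
\]
Since $|m|\le1$, we have $P\ge0$. By \eqref{e:rot},
$\sqrt\kappa\re v<-P$, and in particular $v\ne0$. Furthermore,
$|Z-|Z||^2=2\re\big(Z\,\overline{(Z-|Z|)}\big)$, which gives
\begin{equation}\label{e:circle}
\sqrt\kappa\,\re(Z/v)=(1-b)(1-\re\xi).
\end{equation}

Let $\wt E$ and $\wt B$ be the multiplications by $b(1-\xi^{-1})$ and by
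$(1-b)(\xi-1)+\sqrt\kappa Z/v$, respectively. The latter number is purely
imaginary by \eqref{e:circle}, so $\wt B$ is monotone. Choose a unitary matrix
$U$ with $Uz=-\xi^{-1}\|z\|\,p/\|p\|$, and let $\wt C=a(\Id+U)$. The operators
$\wt C$ and $\wt E$ have the required cocoercivity constants, because
$(\Id+N)/2$ is $1$-cocoercive whenever $N$ is nonexpansive. The vector
$t=\xi z-p-K^*v-\xi\wt Cz$ satisfies
\[
\scal{t}{p}=-P-\sqrt\kappa\,\re v>0.
\]
Choose an orthonormal basis of $\CC^2$ whose first vector is $p/\|p\|$, and
let $(t_1,t_2)$ be the coordinates of $t/\|p\|$, so that $\re t_1>0$. In this
basis, define
\[
\wt A=\begin{pmatrix}t_1&-\overline{t_2}\\t_2&0\end{pmatrix}.
\]
Then $\wt A$ is monotone and $\wt Ap=t$.

As $\xi K\overline z=\sqrt\kappa Z$, these choices give
\[
v+\wt Bv=\xi(v+K\overline z-\wt Ev)\quad\text{and}\quad
p+\wt Ap=\xi(z-\wt Cz)-K^*v.
\]
All the operators are complex linear, so the sequence
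$\xi^{-k}(z,\overline z,p,v)$ satisfies the recursion in \eqref{e:lin}. It
remains to meet the requirement $\overline z^0=z^0$. Since $\xi\notin\RR$, the
number $1-b+b\xi^{-1}$ is nonzero, so there is $v^0$ with
\[
v^0+Kz-\wt Ev^0=v+K\overline z-\wt Ev.
\]
Starting from $z^0=\overline z^0=z$ and this $v^0$, we obtain $v^k=\xi^{-k}v$
for all $k\ge1$. This sequence does not converge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
We begin with $\HH=\GG=\RR$, $\wt A=\wt B=0$, $\wt C=2a\Id$, $\wt E=2b\Id$,
and $M=\Id$. For $K=0$ we get $z^{k+1}=(1-2a)z^k$ and $v^{k+1}=(1-2b)v^k$.
Hence admissibility requires $a<1$ and $b<1$.

\eqref{t:s1}: Suppose that $3\kappa\ge4(1-a)(1-b)$, and take $K=\sqrt\kappa$
in the same instance. Eliminating $v^k$ from \eqref{e:lin} shows that
$(z^k)_{k\in\NN}$ obeys the second-order linear recurrence with characteristic
polynomial
\[
\pi(t)=(t-1+2a)(t-1+2b)+\kappa(2t-1).
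\]
Since $\pi(-1)=4(1-a)(1-b)-3\kappa\le0$, the roots $t_1$ and $t_2$ of $\pi$
are real, and we may assume that $t_1\le-1$. We have
$z^{k+1}-t_2z^k=t_1^k(z^1-t_2z^0)$, so $(z^k)$ does not converge if
$z^1\ne t_2z^0$. Now
\[
z^1=(1-2a-\kappa)z^0-\sqrt\kappa\,(1-2b)v^0.
\]
If $b\ne1/2$, take $(z^0,v^0)=(0,1)$. If $b=1/2$, take $z^0=1$; then
$\pi(z^1)=-\kappa(2a+\kappa)\ne0$, so $z^1\ne t_2$.

\eqref{t:s2}: We have $\tau\gamma(1+\sigma)\Gamma=(1/\alpha-a)(1-b)$. Suppose
that $\kappa$ exceeds this number. We apply Lemma~\ref{l:rot} with
$m=1-2\alpha$, for which $|m|^2+\rho|1-m|^2=1$, and with $\xi=e^{i\theta}$. As
$\theta\downarrow0$,
\[
Z=1-(1-\xi)(1-m\xi)=1+2\alpha i\theta+O(\theta^2),
\qquad\text{so}\qquad
\frac{|Z|-\re Z}{2(1-\re\xi)}\to2\alpha^2.
\]
For fixed $R$, the quantity $P$ tends to
\[
P_R=1-(1-a)m-a\Big(\sqrt{(R^2+1)(R^2+m^2)}-R^2\Big).
\]
As $R\to\infty$, we have $P_R\to1-(1-a)m-a(1+m^2)/2=2\alpha(1-a\alpha)$. By
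assumption, $2\alpha^2\kappa>2\alpha(1-a\alpha)(1-b)$. Hence \eqref{e:rot}
holds if we first take $R$ large and then take $\theta$ small.

\eqref{t:s3}: The hypothesis reads $2\rho(1+2a)<1-a$. Choose $r>\rho$ with
$2r(1+2a)<1-a$, and set
\[
R=0,\qquad\xi=-e^{-i\theta},\qquad m=(1-2r\theta^2)e^{2i\theta}.
\]
Then $1-|m|^2-\rho|1-m|^2=4(r-\rho)\theta^2+O(\theta^4)$, which is positive
for small $\theta>0$. From $Z=-e^{-i\theta}-(1-2r\theta^2)(e^{i\theta}+1)$ we
get $\im Z=O(\theta^3)$. Up to terms of order $\theta^4$,
\begin{gather*}
|Z|-\re Z=6-2(1+4r)\theta^2,\qquad 1-\re\xi=2-\frac{\theta^2}2,\\
P=(1-a)\Big(2-\Big(2r+\frac12\Big)\theta^2\Big)+2ar\theta^2.
\end{gather*}
Therefore
\[
c_0:=\frac{2(1-\re\xi)P}{(1-a)(|Z|-\re Z)}
=\frac43\left(1-\frac{\theta^2}6\Big(1-\frac{2r(1+2a)}{1-a}\Big)\right)
+O(\theta^4),
\]
which is smaller than $4/3$ for small $\theta>0$. By Lemma~\ref{l:rot},
admissibility implies $\kappa\le c_0(1-a)(1-b)$.
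\end{proof}

\subsection{The set of admissible step-sizes}

Combining the two theorems gives the result announced in the introduction.

\begin{corollary}\label{c:exact}
Let $\tau\in\left]0,2\beta\right[$ and $\gamma\in\left]0,2\delta\right[$.
\begin{enumerate}
\item\label{c:1} If $\sigma\ge1/2$, in particular if $\alpha\le2/3$, then
$(\tau,\gamma)$ is admissible if and only if
\[
\Lambda^2<\frac43\Big(\frac1\tau-\frac1{2\beta}\Big)
\Big(\frac1\gamma-\frac1{2\delta}\Big).
\]
\item\label{c:2} If $\sigma<1/4$, then $(\tau,\gamma)$ is admissible if and
only if
\[
\Lambda^2\le\Big(\frac1{\alpha\tau}-\frac1{2\beta}\Big)
\Big(\frac1\gamma-\frac1{2\delta}\Big).
\]
\item\label{c:3} If $1/4\le\sigma<1/2$, then $(\tau,\gamma)$ is admissible
when $\Lambda^2<\varphi(\sigma)\Gamma$, and it is not admissible when
$\Lambda^2>\frac{49}{48}\varphi(\sigma)\Gamma$.
\item\label{c:4} If $\beta=+\infty$, then the inequality
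$\Lambda^2<4\Gamma/3$ guarantees admissibility if and only if $\alpha\le2/3$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assertions \eqref{c:1} and \eqref{c:2} follow from Theorem~\ref{t:main} and
Theorem~\ref{t:sharp}\eqref{t:s1}--\eqref{t:s2}. For \eqref{c:3}, it suffices
to check that $\min\{4/3,1+\sigma\}\le\frac{49}{48}\varphi(\sigma)$. On
$[1/4,1/3]$, the ratio $(1+\sigma)/\varphi(\sigma)=(1+4\sigma)^2/(16\sigma)$
increases from $1$ to $49/48$. On $[1/3,1/2]$, we have
$\varphi(\sigma)\ge\varphi(1/3)=64/49$. Finally, if $\beta=+\infty$, then
$\sigma<1/2$ is equivalent to $\alpha>2/3$, so \eqref{c:4} follows from
\eqref{c:1} and Theorem~\ref{t:sharp}\eqref{t:s3}.
\end{proof}

\begin{remark}\label{r:sharp}\leavevmode
\begin{enumerate}
\item The instance used for Theorem~\ref{t:sharp}\eqref{t:s1} has $T=\Id$ and
comes from a one-dimensional convex quadratic problem. Its nonconvergent
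orbits are, up to a shift of the dual index, orbits of \eqref{e:CV}. Thus the
condition in Remark~\ref{r:cases}\eqref{r:CV} describes the exact step-size
region of the Condat--V\~u iteration, for convex optimization as well as for
monotone inclusions.

\item Since $\sigma\to0$ as $\alpha\to1$, the bound $\Gamma$ of
\cite{BL,BDLS} is the best one that does not depend on $\alpha$. It is not
optimal for any fixed $\alpha$.

\item One might expect \eqref{e:I} and \eqref{e:II} together to be sufficient
in all cases. This is false. If $\beta=+\infty$ and $2/3<\alpha\le3/4$, then
\eqref{e:I} implies \eqref{e:II}, while
Corollary~\ref{c:exact}\eqref{c:4} shows that \eqref{e:I} is not sufficient.
\end{enumerate}
\end{remark}

\subsection{Applications}

In \cite[Section~4]{BDLS}, the operator $T$ is always the identity or a
projection, so Corollary~\ref{c:exact}\eqref{c:1} applies. In the notation
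used there, the methods proposed for the three applications converge under the
following weaker conditions.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}
\hline
Application & Condition in \cite{BDLS} & Theorem~\ref{t:main}\\ \hline
Constrained LASSO & $\tau\gamma\|A\|^2<1$ &
$\tau\gamma\|AP_{\ker R}\|^2<\frac43$\\ \hline
Capacity expansion & $\tau\gamma\max\{1,\|N\|^2\}<1-\frac{\tau}{2\beta}$ &
$\tau\gamma\max\{1,\|N\|^2\}<\frac43\big(1-\frac{\tau}{2\beta}\big)$\\ \hline
Mean field games & $\tau\gamma\|K_h\|<1$ & $\tau\gamma\|K_h\|<\frac43$\\ \hline
\end{tabular}
\end{center}
In each case, for a given $\tau$, the upper bound on $\gamma$ grows by at
least one third, and the cost of an iteration is unchanged. We have not
measured the effect on running times.

\section{Conclusions}\label{sec:conclusions}

We have enlarged the step-size region of the primal-dual partial inverse
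algorithm for every instance of Problem~\ref{prob}. The new region is exact
when $\sigma\ge1/2$, which includes the Condat--V\~u algorithm and a priori
information given by projections or resolvents. It is also exact when
$\sigma<1/4$, where the averagedness constant of $T$ limits the step-sizes and
the critical case is admissible. The exact region for $1/4\le\sigma<1/2$
remains open. In that range the optimal constant lies between
$\varphi(\sigma)$ and $\min\{4/3,1+\sigma\}$, and the upper value is not
always attained.

\end{document}
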